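\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title[The Degree 15 Pfaffian Calabi--Yau Threefold]
{The Degree 15 Pfaffian Calabi--Yau Threefold \\ and its Quantum Differential Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine all genus zero Gromov--Witten invariants of F. Tonoli's pfaffian Calabi--Yau threefold of degree 15, which is not arithmetically Gorenstein.
They are governed by an explicit fourth order equation with two maximally unipotent monodromy points.
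This supplies one of the equations missing from the table of C. van Enckevort and D. van Straten.
The proof computes quantum multiplication by the hyperplane class on the Peskine sixfold.
As a second application, the very general Peskine fourfold is irrational.
\end{abstract}

\section{Introduction}
Mirror symmetry predicts that rational curves on a Calabi--Yau threefold with $h^{1,1}=1$ are counted by a Fuchsian differential equation of order four.
The pfaffian threefolds $X_{d}\subset\PP^{6}$ of degree $12\le d\le 17$ constructed by F. Tonoli \cite{to} are a basic test of this prediction.

The threefold $X_{12}$ is a complete intersection.
The equation of $X_{14}$ was found by E. R\o dland \cite{rod} and established by E. Tj\o tta \cite{tjo}.
An equation for $X_{13}$ was proposed by C. van Enckevort and D. van Straten \cite{ES}, and A. Kanazawa \cite{kan} derived it from a candidate mirror family; see also \cite{kap}.
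These three threefolds come from split vector bundles.
From degree 15 on, the bundle does not split and the threefold is not projectively normal.
The equations of $X_{15}$, $X_{16}$ and $X_{17}$ were left as unknown entries in \cite[Table 1]{ES} in 2004, and we know of no later determination of any of them.
Our main result settles the case of $X_{15}$.

\begin{Thm}\label{main}
Put $\Theta=\phi\frac{d}{d\phi}$ and
\begin{align*}
\mathscr{D}={}&5^{2}\Theta^{4}-5\phi(1279\Theta^{4}+2396\Theta^{3}+1788\Theta^{2}+590\Theta+75)\\
&+2\phi^{2}(39527\Theta^{4}+56696\Theta^{3}+25717\Theta^{2}+11185\Theta+3600)\\
&-270\phi^{3}(1171\Theta^{4}+1596\Theta^{3}+1619\Theta^{2}+909\Theta+189)\\
&+3^{6}\phi^{4}(577\Theta^{4}+1424\Theta^{3}+1678\Theta^{2}+966\Theta+216)-3^{11}\phi^{5}(\Theta+1)^{4}.
\end{align*}
Let $\Phi_{0}=1+O(\phi)$ and $\Phi_{1}=\Phi_{0}\log\phi+O(\phi)$ be the normalized solutions of $\mathscr{D}$, and set $t=\Phi_{1}/\Phi_{0}$, $q=e^{t}$.
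Then the genus zero BPS invariants $n_{d}^{0}$ of $X_{15}$ are given by
$$
15+\sum_{d\ge1}n_{d}^{0}\frac{d^{3}q^{d}}{1-q^{d}}
=\frac{3(5-27\phi)}{(1-243\phi)(1-\phi)^{2}\,\Phi_{0}^{2}\,(\Theta t)^{3}}.
$$
\end{Thm}

The paper is organized as follows.
In Section 2 we view $X_{15}$ as a linear section of the Peskine sixfold $P\subset\PP^{9}$, a Fano manifold of index 3, and study the lines on $P$.
Section 3 computes quantum multiplication by the hyperplane class $h$ of $P$.
Most structure constants come from Schubert calculus.
The remaining three, one of which counts conics, are forced by a trace formula and associativity.
In particular we obtain the spectrum.

\begin{Thm}\label{spec}
Let $Q$ be the quantum parameter of $P$.
The characteristic polynomial of $h\,\star$ on $H^{*}(P)$ is $z(z^{3}-243Q)(z^{3}-Q)^{24}$.
\end{Thm}

M. Bernardara, E. Fatighenti and L. Manivel \cite{BFM} conjectured that the derived category of $P$ consists of three K3 categories and four exceptional objects.
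Theorem \ref{spec} is the counterpart of this in quantum cohomology.

Section 4 deduces Theorem \ref{main}.
In Section 5 we combine the same computation with the theory of Hodge atoms of L. Katzarkov, M. Kontsevich, T. Pantev and T. Y. Yu \cite{KKPY}.

\begin{Thm}\label{irr}
The very general Peskine fourfold $P\cap\PP^{7}$, a Fano fourfold of degree 15 and Picard number one, is irrational.
\end{Thm}

Our method does not reach $X_{16}$ and $X_{17}$.
Also, we obtain $\mathscr{D}$ directly from Gromov--Witten theory and do not construct a mirror family.

\section{The Peskine Sixfold}

\subsection{Pfaffian Varieties of Degree 15}
We work over $\C$. Cohomology has complex coefficients, and projective bundles parametrize lines.

Let $V=\C^{10}$ and let $\sigma\in\wedge^{3}V^{\vee}=H^{0}(\PP(V),\Omega^{2}(3))$ be general.
For $w\in V$ we write $\sigma_{w}=\sigma(w,\cdot,\cdot)$.

\begin{Def}
The Peskine sixfold is the pfaffian variety
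$$P=\{[w]\in\PP(V)\mid \operatorname{rank}\sigma_{w}\le6\}.$$
\end{Def}

The bundle $\Omega^{2}(3)$ is globally generated, and the next rank stratum has codimension 10.
Hence $P$ is smooth and $\sigma_{w}$ has rank exactly 6 along it.
The kernels of the forms $\sigma_{w}$ make up a rank 4 bundle $\cU\supset\cO_{P}(-1)$. We put
$$
\cK=\cU/\cO_{P}(-1),\qquad \cM=(V\otimes\cO_{P})/\cU .
$$
The bundle $\cM$ has a symplectic form with values in $\cO_{P}(1)$, so $c_{1}(\cM)=3h$ and $c_{1}(\cK)=-2h$.
The normal bundle of $P$ is $\wedge^{2}\cK^{\vee}(1)\cong\cK(3)$, and $c_{1}(P)=3h$.

By definition \cite{to}, $X_{15}$ is the pfaffian threefold of a general section of $(\wedge^{2}\mathscr{E})(1)$, where $\mathscr{E}=\Omega^{1}_{\PP^{6}}(1)\oplus\cO_{\PP^{6}}^{\oplus3}$.
This bundle is the restriction of $\Omega^{1}_{\PP^{9}}(1)$. Moreover $\wedge^{3}V^{\vee}$ surjects onto
$$
H^{0}(\PP^{6},(\wedge^{2}\mathscr{E})(1))=\wedge^{3}\C^{7}\oplus(\wedge^{2}\C^{7}\otimes\C^{3})\oplus(\C^{7}\otimes\wedge^{2}\C^{3}).
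$$
Therefore $X_{15}=P\cap\PP^{6}$ is a general linear section of $P$.
By the Lefschetz theorem it is simply connected with $h^{1,1}=1$.

\begin{Thm}[\cite{BFM,BS,DV}]\label{known}
The sixfold $P$ has degree 15 and no odd cohomology, and $b_{2}=1$, $b_{4}=b_{6}=24$, $h^{3,1}=1$.
An algebraic correspondence, defined in families over $\sigma$, identifies a 22-dimensional subspace of $H^{6}(P)$ with the primitive second cohomology of the Debarre--Voisin hyperk\"ahler fourfold of $\sigma$.
These polarized fourfolds form a locally complete family.
\end{Thm}

By local completeness the period map is dominant.
So the Zariski closure of the monodromy group acting on this subspace contains $\mathrm{SO}(22)$.

\subsection{Lines and Cubic Surfaces}
The lines and cubic surfaces on $P$ have been studied before; see \cite{BS,han}.
We prove the statements in the scheme-theoretic form that we need.
Let $F$ be the Hilbert scheme of lines on $P$, with universal line $\pi:L\to F$ and evaluation map $\ev:L\to P$.

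\begin{Prop}\label{fano}
The scheme $F$ is smooth of pure dimension 6.
\end{Prop}
\begin{proof}
Let $F'$ be the scheme of flags $V_{2}\subset V_{7}\subset V$ with $\sigma(V_{2},V_{7},V_{7})=0$.
It is the zero locus of a general section of a globally generated bundle of rank $\binom73-\binom53=25$ on a flag variety of dimension 31.
So it is smooth of pure dimension 6.
A skew form on $V$ with a 7-dimensional isotropic subspace has rank at most 6, which gives a morphism $F'\to F$.

Conversely, let $\ell\subset P$ be a line.
Since $\cM$ is globally generated and $\cM\cong\cM^{\vee}(1)$, we have $\cM|_{\ell}\cong\cO(1)^{\oplus3}\oplus\cO^{\oplus3}$.
Thus $\pi_{*}\ev^{*}\cM^{\vee}$ is a rank 3 subbundle of $V^{\vee}\otimes\cO_{F}$.
Let $V_{7}$ be its annihilator.
On each line $V_{7}/\cU$ is the summand $\cO(1)^{\oplus3}$.
The symplectic form on $V_{7}/\cU$ is then a section of a bundle which is fiberwise $\cO(-1)^{\oplus3}$, so it vanishes.
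This defines the inverse morphism $F\to F'$.
\end{proof}

Consider $\PP(\cU)\subset P\times\PP(V)$.
We denote its points by $(w,x)$, and use the letters $w$ and $x$ also for the two hyperplane classes.
If $w\ne x$, then $\sigma_{x}$ descends to the 8-dimensional space $V/\langle w,x\rangle$.
Its pfaffian there is a section $f$ of the line bundle of class $4x-(w+x)=3x-w$.
This section extends over the locus $w=x$, which has codimension 3.
Let $\Gamma\subset\PP(\cU)$ be its zero scheme.

Away from $w=x$, the pfaffian $f$ generates the ideal of $8\times8$ pfaffians of $\sigma_{x}$.
So on this open set we have an equality of schemes
\begin{equation}\label{gamma}
\Gamma=\{(w,x)\in P\times P\mid\sigma(w,x,\cdot)=0\}.
\end{equation}
If $f$ were zero, every point of $P$ would lie on a two-dimensional family of lines, contrary to Proposition \ref{fano}.
Hence $\Gamma$ has pure dimension 8, and its general fiber over $w$ is a cubic surface.
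By \eqref{gamma}, the cycle $[\Gamma]$ on $P\times P$ is symmetric.

We regard $f$ as a cubic form on $\cU$ with values in $\cO_{P}(-1)$.
It induces a section of $S^{3}V_{2}^{\vee}\otimes\cO_{P}(-1)$ on the Grassmann bundle $\mathrm{Gr}(2,\cU)$, where $V_{2}$ is the tautological subbundle.
Let $\widetilde{F}$ be the zero scheme of this section.
It parametrizes pairs $(w,\ell)$ such that $\ell$ lies in the fiber of $\Gamma$ over $w$.

\begin{Prop}\label{birat}
The localized top Chern class on $\widetilde{F}$ pushes forward to $[F]$.
\end{Prop}
\begin{proof}
For a line $\ell=\PP(V_{2})$ on $P$ we have
$$
H^{0}(\ell,\cU)=\{w\in V\mid\sigma(w,V_{2},V)=0\},\qquad\chi(\ell,\cU)=1 .
$$
Suppose this space meets $V_{2}$. Then $\sigma(V_{2},V_{2},V)=0$.
This adds three independent conditions to the 25 defining $F'$, so such lines form a family of dimension at most 3.
Suppose instead that it contains a plane $V_{2}'$ with $V_{2}\cap V_{2}'=0$.
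The pairs $(V_{2},V_{2}')$ depend on 32 parameters, and $\sigma(V_{2},V_{2}',V)=0$ imposes $4+24$ independent conditions on $\sigma$.
So such lines form a family of dimension at most 4.

On a dense open subset of $F$ we therefore have $H^{0}(\ell,\cU)=\C w$ with $w\notin V_{2}$, and $H^{1}(\ell,\cU)=0$.
There $\pi_{*}\ev^{*}\cU$ is a line bundle compatible with base change.
The resulting morphism $\ell\mapsto[w]$ factors through $P$, because $\sigma_{w}$ descends to the 7-dimensional space $V/\langle w,V_{2}\rangle$.
By \eqref{gamma}, the map $\ell\mapsto(w,\ell)$ is inverse to the projection from $\widetilde{F}$ over this open set.
The rest of $F$ has dimension less than 6 and does not contribute.
\end{proof}

\subsection{Intersection Numbers}
Put $m_{i}=c_{i}(\cM)$ and $u=23h^{2}-5m_{2}\in H^{4}(P)$.

\begin{Lem}\label{chern}
We have $uh^{3}=0$ and $\int_{P}u^{2}h^{2}=165$. The classes $m_{i}$ are as follows.
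\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$i$&$1$&$2$&$3$&$4$&$5$&$6$\\ \hline
$15m_{i}$&$45h$&$69h^{2}-3u$&$63h^{3}-6uh$&$36h^{4}-7uh^{2}$&$12h^{5}$&$4h^{6}$\\ \hline
\end{tabular}
\end{center}
The monodromy invariant subspace $R\subset H^{*}(P)$ has basis $1,h,\dots,h^{6},u,uh,uh^{2}$.
There is a subspace $W\subset H^{4}(P)$, on which $\mathrm{SO}(22)$ acts by its standard representation, such that $h^{3}W=0$ and
$$H^{*}(P)=R\oplus W\oplus hW\oplus h^{2}W.$$
\end{Lem}
\begin{proof}
Write $\mu_{i}=\int m_{i}h^{6-i}$, so that $\mu_{0}=15$ and $\mu_{1}=45$.
The Chern roots of $\cM$ come in pairs with sum $h$.
This gives $m_{3}=2m_{2}h-5h^{3}$, hence $\mu_{3}=2\mu_{2}-75$.
Since $c(\cU)^{-1}=c(\cM)$, the first projection satisfies
\begin{equation}\label{push}
\mathrm{pr}_{1*}(x^{j}\cap[\Gamma])=3m_{j-2}-hm_{j-3}.
\end{equation}
The symmetry of $[\Gamma]$ and the vanishing of $x^{7}$ on $P$ yield
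$$
3\mu_{1}-\mu_{0}=3\mu_{3}-\mu_{2},\quad 3\mu_{0}=3\mu_{4}-\mu_{3},\quad 3\mu_{5}=\mu_{4},\quad 3\mu_{6}=\mu_{5}.
$$
So $(\mu_{2},\dots,\mu_{6})=(69,63,36,12,4)$.
In particular $\int uh^{4}=0$, and $uh^{3}=0$ because $b_{10}=1$.

Let $e_{i}=c_{i}(\cK^{\vee})$.
The components $k_{j}=m_{j}-hm_{j-1}$ of $c(\cK)^{-1}$ satisfy
$$k_{j}=e_{1}k_{j-1}-e_{2}k_{j-2}+e_{3}k_{j-3}\qquad(j\ge1).$$
For $j\le3$ this gives
\begin{equation}\label{ei}
e_{1}=2h,\qquad 5e_{2}=12h^{2}+u,\qquad 5e_{3}=6h^{3}+3uh .
\end{equation}
For $j=4$ it gives $25m_{4}=(7h^{2}+u)^{2}$, whence $\int u^{2}h^{2}=165$.
For $j=6$ it reads $-8=-48-\int e_{2}k_{4}-27$, whence $\int um_{4}=-77$.

The classes $h^{3}$ and $uh$ are therefore independent.
The subspace of Theorem \ref{known} is a nontrivial irreducible representation, so it is their orthogonal complement in $H^{6}(P)$.
The hard Lefschetz theorem now gives the decomposition of $H^{*}(P)$.
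Finally, $m_{4}$ lies in $R$, so it is determined by $\mu_{4}$ and $\int um_{4}$.
\end{proof}

From $c(P)=(1+h)^{10}/c(\cK(3))$ and \eqref{ei} we obtain
\begin{equation}\label{cP}
5c_{2}(P)=33h^{2}-u,\qquad 5c_{3}(P)=33h^{3}+4uh,\qquad \int_{P}c_{4}(P)h^{2}=66 .
\end{equation}

On $P\times P$ we write $v$ for the pullback of $u$ from the first factor.
We keep the letter $u$ for its pullback from the second.

\begin{Lem}\label{table}
The following integrals over $\Gamma$ hold, as do those obtained by exchanging $(w,v)$ with $(x,u)$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$w^{2}x^{6}$&$w^{3}x^{5}$&$w^{4}x^{4}$&$vx^{6}$&$vwx^{5}$&$vw^{2}x^{4}$&$vw^{2}ux^{2}$\\ \hline
$45$&$120$&$162$&$-165$&$-165$&$-99$&$198$\\ \hline
\end{tabular}
\end{center}
\end{Lem}
\begin{proof}
The first six entries follow from \eqref{push} and Lemma \ref{chern}.
On $\PP(\cU)$ we have $\sum_{i}(-1)^{i}c_{i}(\cU^{\vee})x^{4-i}=0$.
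Restrict this relation to $\Gamma$ and multiply it by $5uw^{2}$.
By \eqref{ei} and $ux^{3}=vw^{3}=0$, we get
$$
(22w^{4}+vw^{2})ux^{2}-18w^{5}ux+6w^{6}u=0 .
$$
This determines the last entry.
\end{proof}

\section{Quantum Cohomology of the Peskine Sixfold}

\subsection{Counting Lines}
Let $\langle\ ,\ \rangle_{d}$ denote the two-point genus zero invariants of $P$ in degree $d$.
They vanish unless the codimensions of the insertions add up to $5+3d$, so only $d=1,2$ occur.

A point of $L$ is a flag $V_{1}\subset V_{2}$.
Put $x=c_{1}(V_{1}^{\vee})=\ev^{*}h$ and $y=c_{1}((V_{2}/V_{1})^{\vee})$.
We omit $\ev^{*}$ from the notation.
By Proposition \ref{fano}, $\langle\alpha,\beta\rangle_{1}=\int_{F}\pi_{*}\alpha\cdot\pi_{*}\beta$. In particular
\begin{equation}\label{two}
\langle\alpha,h^{b}\rangle_{1}=\int_{L}\alpha\,(x^{b-1}+x^{b-2}y+\dots+y^{b-1}).
\end{equation}

\begin{Lem}\label{Lint}
We have the following integrals over $L$.
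\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$j$&$0$&$1$&$2$&$3$&$4$&$5$\\ \hline
$x^{7-j}y^{j}$&$0$&$225$&$645$&$534$&$-534$&$-645$\\ \hline
$ux^{5-j}y^{j}$&$0$&$0$&$0$&$792$&$-132$&$-660$\\ \hline
\end{tabular}
\end{center}
\end{Lem}
\begin{proof}
By Proposition \ref{birat} we may integrate over the bundle of flags $V_{1}\subset V_{2}\subset\cU$, against the localized top Chern class of $S^{3}V_{2}^{\vee}\otimes\cO_{P}(-1)$.
The quotient line bundle of class $3x-w$ cuts out the preimage of $\Gamma$.
This preimage is the $\PP^{2}$-bundle $\PP(\cU/V_{1})$ over $\Gamma$.
The other three Chern roots contribute
$$
(2x+y-w)(x+2y-w)(3y-w).
$$
Let $Y_{j}$ be the pushforward to $\Gamma$ of $y^{j}$ times this product.
Then $\int_{L}\alpha y^{j}=\int_{\Gamma}\mathrm{pr}_{2}^{*}\alpha\cdot Y_{j}$ for $\alpha\in H^{*}(P)$.

The class $y^{i+2}$ pushes forward to $m_{i}-xm_{i-1}$, where the $m_{i}$ come from the first factor. Hence
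\begin{align*}
Y_{j}={}&(6m_{j+1}-11wm_{j}+6w^{2}m_{j-1}-w^{3}m_{j-2})\\
&+(9m_{j}-3wm_{j-1}-3w^{2}m_{j-2}+w^{3}m_{j-3})x\\
&+(-9m_{j-1}+12wm_{j-2}-3w^{2}m_{j-3})x^{2}+(-6m_{j-2}+2wm_{j-3})x^{3}.
\end{align*}
Multiples of $x^{j}$ do not affect the integrals in question. Modulo these, Lemma \ref{chern} gives
\begin{align*}
15Y_{1}&\equiv 9w^{2}-18v,\\
15Y_{2}&\equiv-126w^{3}-3vw+(441w^{2}-27v)x,\\
15Y_{3}&\equiv-108w^{4}+6vw^{2}+(240w^{3}-45vw)x-(126w^{2}-27v)x^{2},\\
15Y_{4}&\equiv-15w^{5}-(27w^{4}+36vw^{2})x+(126w^{3}+18vw)x^{2}-(324w^{2}-18v)x^{3},\\
15Y_{5}&\equiv45w^{6}-120w^{5}x+225w^{4}x^{2}-(240w^{3}-30vw)x^{3}.
\end{align*}
It remains to apply Lemma \ref{table}.
\end{proof}

Integrals over $L$ of polynomials in $x$ and $y$ must change sign when $x$ and $y$ are exchanged.
We did not use this, so it provides two checks on the first row.

We write $(\alpha,\beta)=\int_{P}\alpha\beta$ for the Poincar\'e pairing.

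\begin{Lem}\label{trace}
If $\{\gamma_{i}\}$ and $\{\gamma^{i}\}$ are dual bases of $H^{*}(P)$, then
$\sum_{i}\langle h^{2}\gamma_{i},\gamma^{i}\rangle_{1}=267$.
\end{Lem}
\begin{proof}
The sum is the integral of $h^{2}$ against the pullback of the diagonal class under $L\times_{F}L\to P\times P$.
The scheme-theoretic preimage of the diagonal is $L$, with excess bundle $\ev^{*}T_{P}/T_{\pi}$.
Since $c_{1}(T_{\pi})=x-y$, the sum equals
$$
\sum_{k=0}^{5}\int_{L}x^{2}c_{5-k}(P)(y-x)^{k}.
$$
By Lemma \ref{Lint}, the numbers $\int_{L}x^{7-k}(y-x)^{k}$ are $0,225,195,-726,300,2040$, and $\int_{L}ux^{2}(y-x)^{3}=792$.
With \eqref{cP}, the sum is $0+990+1287-4950+900+2040=267$.
\end{proof}

\subsection{Quantum Multiplication}

\begin{Thm}\label{chev}
On $H^{*}(P)$ we have $h\star1=h$, $h\star h=h^{2}$ and
\begin{align*}
h\star h^{2}&=h^{3}+15Q, & h\star u&=uh,\\
h\star h^{3}&=h^{4}+58Qh, & h\star uh&=uh^{2}+44Qh,\\
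h\star h^{4}&=h^{5}+Q(\tfrac{468}{5}h^{2}+\tfrac{24}{5}u), & h\star uh^{2}&=Q(\tfrac{264}{5}h^{2}+\kappa u),\\
h\star h^{5}&=h^{6}+Q(58h^{3}+4uh)+\delta Q^{2}, & h\star h^{6}&=15Qh^{4}+\delta Q^{2}h.
\end{align*}
For $\alpha\in W$ we have $h\star\alpha=h\alpha$, $h\star h\alpha=h^{2}\alpha$ and $h\star h^{2}\alpha=\lambda Q\alpha$.
The constants are
$$\kappa=27/5,\qquad\delta=960,\qquad\lambda=1.$$
\end{Thm}
\begin{proof}
By the divisor axiom, $h\star\gamma=h\gamma+\sum_{d,i}dQ^{d}\langle\gamma,\gamma_{i}\rangle_{d}\gamma^{i}$.
Formula \eqref{two} and Lemma \ref{Lint} give
\begin{align*}
\langle h^{6},h^{2}\rangle_{1}&=225,&\langle h^{5},h^{3}\rangle_{1}&=870,&\langle h^{4},h^{4}\rangle_{1}&=1404,\\
\langle u,h^{6}\rangle_{1}&=0,&\langle uh,h^{5}\rangle_{1}&=660,&\langle uh^{2},h^{4}\rangle_{1}&=792.
\end{align*}
The quantum product is defined over $\mathbb{Q}$, graded and monodromy equivariant.
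So all the formulas hold for some rational numbers $\kappa,\delta,\lambda$.
Lemma \ref{trace} says that $\frac{1198}{5}+\kappa+22\lambda=267$, that is,
\begin{equation}\label{kl}
5\kappa=137-110\lambda .
\end{equation}

Set $Q=1$. The self-adjoint operator $A=(h\star)^{3}$ preserves the two mutually dual spaces
$$R_{1}=\langle h,h^{4},uh^{2}\rangle,\qquad R_{2}=\langle h^{2},u,h^{5}\rangle.$$
On $R_{2}$ it is given by
\begin{gather*}
Ah^{2}=\tfrac{833}{5}h^{2}+\tfrac{24}{5}u+h^{5},\qquad Au=\tfrac{484}{5}h^{2}+\kappa u,\\
Ah^{5}=(10584+2\delta)h^{2}+(\tfrac{1752}{5}+4\kappa)u+73h^{5}.
\end{gather*}
Its characteristic polynomial there is
\begin{equation}\label{chi}
\chi(z)=(z-\kappa)\bigl(z^{2}-\tfrac{1198}{5}z+\tfrac{27829}{25}-2\delta\bigr)-\tfrac{21296}{25}\kappa .
\end{equation}

We claim that $\lambda$ is a multiple root of $\chi$.
The argument is modeled on the treatment of primitive classes of complete intersections, as in \cite{hu}.
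As a representation of $\mathrm{SO}(22)$, the space $S^{2}W$ contains the trivial representation once and does not contain $W$.
Hence there is $s\in R_{1}$ such that
$$
\alpha\star\beta=(\alpha,h^{2}\beta)\,s\qquad(\alpha,\beta\in W).
$$
Pairing with $h^{2}=h\star h$ shows that $(s,h^{2})=1$.
So $s$ and $h\star s$ are nonzero.
Since $A\alpha=\lambda\alpha$, both are eigenvectors of $A$ with eigenvalue $\lambda$.

Given $\gamma\in W$, choose $\alpha,\beta\in W$ with $(\beta,h^{2}\gamma)=0$ and $(\alpha,h^{2}\beta)=1$.
Then $s\star\gamma=\alpha\star(\beta\star\gamma)=0$.
It follows that $s\star s=0$, and so $(s,h\star s)=0$.
Thus $A|_{R_{2}}$ and its transpose $A|_{R_{1}}$ have $\lambda$-eigenvectors which pair to zero.
This is impossible for a simple eigenvalue, and the claim follows.

Comparing traces, we get
$$
\chi(z)=(z-\lambda)^{2}\bigl(z-\kappa-\tfrac{1198}{5}+2\lambda\bigr).
$$
Evaluate this and \eqref{chi} at $z=\kappa$, and use \eqref{kl}. The result is
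$$(137-115\lambda)^{2}(599-5\lambda)=10648\,(137-110\lambda),$$
which is equivalent to
$$
(\lambda-1)\bigl((115\lambda-6968)^{2}-46596253\bigr)=0 .
$$
No square ends in the digit 3, and $\lambda$ is rational.
Therefore $\lambda=1$, $\kappa=27/5$ and $\chi(z)=(z-1)^{2}(z-243)$.
The coefficient of $z$ in \eqref{chi} now gives $\delta=960$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
By homogeneity we may set $Q=1$.
Graded modulo 3, the space $R$ has pieces of dimensions $4,3,3$, and $h\star$ permutes them cyclically.
Its characteristic polynomial on $R$ is therefore $z\chi(z^{3})$.
On $W\oplus hW\oplus h^{2}W$ it is $(z^{3}-1)^{22}$.
\end{proof}

\section{Curve Counting on the Degree 15 Pfaffian}

\subsection{Quantum Differential Equation}
Let $\theta=Q\frac{d}{dQ}$. For $\gamma\in H^{*}(P)$ put
$$
S_{\gamma}=Q^{h}\Bigl(\gamma+\sum_{n\ge1}\sum_{i}Q^{n}\Bigl\langle\frac{\gamma_{i}}{1-\psi},\gamma\Bigr\rangle_{n}\gamma^{i}\Bigr),
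$$
and extend this $\C[Q]$-linearly in $\gamma$.
Then $\theta S_{\gamma}=S_{h\star\gamma}$, and $J=S_{1}$ is the $J$-function of $P$ with the loop parameter set to 1 \cite[Chapter 10]{cox}.
We write
$$
p(m)=1198m^{4}+2396m^{3}+1788m^{2}+590m+75 .
$$

\begin{Prop}\label{system}
The series $J$ and $S_{u}$ satisfy
\begin{align*}
(5\theta^{3}-27Q)S_{u}&=44Q\,\theta(11\theta+5)J,\\
\bigl(5\theta^{7}-Qp(\theta)+225Q^{2}(\theta+1)\bigr)J&=4Q(\theta+1)(11\theta+6)S_{u}.
\end{align*}
\end{Prop}
\begin{proof}
Theorem \ref{chev} gives $S_{h}=\theta J$, $S_{h^{2}}=\theta^{2}J$, $S_{uh}=\theta S_{u}$ and
\begin{align*}
S_{uh^{2}}&=\theta^{2}S_{u}-44Q\theta J,\\
S_{h^{3}}&=(\theta^{3}-15Q)J,\qquad S_{h^{4}}=(\theta^{4}-Q(73\theta+15))J,\\
S_{h^{5}}&=\theta S_{h^{4}}-\tfrac{468}{5}Q\theta^{2}J-\tfrac{24}{5}QS_{u},\\
S_{h^{6}}&=\theta S_{h^{5}}-58QS_{h^{3}}-4Q\theta S_{u}-960Q^{2}J.
\end{align*}
Substitute these into the two remaining relations
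$$
5\theta S_{uh^{2}}=264Q\theta^{2}J+27QS_{u},\qquad \theta S_{h^{6}}=15QS_{h^{4}}+960Q^{2}\theta J. \qedhere
$$
\end{proof}

Write $J=\sum a_{n}Q^{n+h}$ and $S_{u}=\sum b_{n}Q^{n+h}$, so that $a_{0}=1$ and $b_{0}=u$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=X_{15}$ and $H=h|_{X}$. Define
$$
A_{n}=a_{n}|_{X}\prod_{k=1}^{n}(H+k)^{3},\qquad B_{n}=b_{n}|_{X}\prod_{k=1}^{n}(H+k)^{3}.
$$
Since $uh^{3}=0$ and $b_{4}(X)=1$, we have $B_{0}=0$.
With $m=n+H$ and $A_{-1}=0$, Proposition \ref{system} becomes
\begin{equation}\label{rec}
\begin{aligned}
5B_{n+1}&=27B_{n}+44m(11m+5)A_{n},\\
5(m+1)^{4}A_{n+1}&=p(m)A_{n}-225m^{4}A_{n-1}+4(m+1)(11m+6)B_{n}.
\end{aligned}
\end{equation}
Put $I=\sum A_{n}\phi^{n+H}$. The first recursion says that
$$\sum B_{n}\phi^{n+H}=\frac{44\phi}{5-27\phi}\,\Theta(11\Theta+5)I.$$
By the second recursion and $H^{4}=0$, the series $I$ is annihilated by
\begin{align*}
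\mathscr{D}_{0}={}&5\Theta^{4}-\phi\,p(\Theta)+225\phi^{2}(\Theta+1)^{4}\\
&-176\,\phi(\Theta+1)(11\Theta+6)\circ\frac{\phi}{5-27\phi}\circ\Theta(11\Theta+5).
\end{align*}
Expanding, we find $25\mathscr{D}=(5-27\phi)^{3}\mathscr{D}_{0}$.
So the four components of $I=\Phi_{0}+\Phi_{1}H+\cdots$ form a basis of solutions of $\mathscr{D}$.

The threefold $X$ is the zero locus of a section of $\cO_{P}(1)^{\oplus3}$, and $c_{1}(X)=0$.
The quantum Lefschetz theorem \cite{CG} therefore states that $I/\Phi_{0}$ is the $J$-function of $X$ in the variable $t=\Phi_{1}/\Phi_{0}$.
Its components are the solutions of $\partial_{t}^{2}\circ K_{ttt}^{-1}\circ\partial_{t}^{2}$, where $K_{ttt}$ is the left hand side of the formula in Theorem \ref{main}; see \cite[Chapter 10]{cox}.
Hence the Wronskian of the components of $I$ with respect to $\Theta$ is a constant multiple of $\Phi_{0}^{4}(\Theta t)^{6}K_{ttt}^{2}$.

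On the other hand,
\begin{equation}\label{lead}
\mathscr{D}_{0}=g\Theta^{4}+2(\Theta g)\Theta^{3}+\cdots,\qquad g=\frac{25(1-243\phi)(1-\phi)^{2}}{5-27\phi}.
\end{equation}
So the same Wronskian is a constant multiple of $g^{-2}$.
The value $K_{ttt}=15$ at $\phi=0$ fixes the constant.
\end{proof}

The indicial equations of $\mathscr{D}$ give its local exponents.

\begin{Cor}
The operator $\mathscr{D}$ is Fuchsian, with Riemann scheme
$$
\left\{\begin{array}{ccccc}
0&1/243&5/27&1&\infty\\ \hline
0&0&0&0&1\\
0&1&1&0&1\\
0&1&3&1&1\\
0&2&4&1&1
\end{array}\right\}.
$$
Both $0$ and $\infty$ are maximally unipotent monodromy points.
\end{Cor}

\subsection{BPS Invariants}
Running \eqref{rec} modulo $H^{2}$ gives
\begin{align*}
\Phi_{0}&=1+15\phi+1131\phi^{2}+132153\phi^{3}+\cdots,\\
q&=\phi+58\phi^{2}+6025\phi^{3}+\cdots,\\
K_{ttt}&=15+534q+75462q^{2}+10187256q^{3}+\cdots.
\end{align*}
The first invariants of $X_{15}$ are therefore as follows.
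\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$d$&$1$&$2$&$3$\\ \hline
$n_{d}^{0}$&$534$&$9366$&$377286$\\ \hline
\end{tabular}
\end{center}
The first number agrees with the direct count $\int_{F}c_{2}(V_{2}^{\vee})^{3}=\int_{L}x^{4}y^{3}$ of Lemma \ref{Lint}.
The integrality of the other two is a further check on the computation.

\subsection{Conclusion}
Like the equation of $X_{14}$, the equation of $X_{15}$ has a second maximally unipotent monodromy point.
This suggests that $X_{15}$ has a Fourier--Mukai partner, possibly twisted.
Unlike that equation, it also has a point with exponents $(0,0,1,1)$.
This point comes from the multiple factor $z^{3}-Q$ of Theorem \ref{spec}, which carries the Hodge structure of the Debarre--Voisin fourfold.
Finding the partner, and a family of threefolds with Picard--Fuchs operator $\mathscr{D}$, are open problems.

\section{Another Application}
We use the criterion of \cite{KKPY} in the form in which it is applied there to the cubic fourfold.

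\begin{Thm}[L. Katzarkov, M. Kontsevich, T. Pantev and T. Y. Yu]\label{atoms}
Let $Z$ be a rational Fano fourfold of Picard number one.
Let $E\subset H^{*}(Z)$ be a generalized eigenspace of small quantum multiplication by $c_{1}(Z)$ at $Q=1$.
If $E\cap H^{3,1}(Z)\ne0$, then $E$ meets the complex span of the Hodge classes in a subspace of dimension at least 3.
\end{Thm}

In their language, $E$ is a sum of Hodge atoms, and every atom of a rational fourfold comes from a variety of dimension at most two.
An atom containing a class with $p-q=2$ then comes from a minimal surface with $p_{g}>0$.
Such an atom is the whole cohomology of the surface, so it has at least three independent Hodge classes.

\begin{proof}[Proof of Theorem \ref{irr}]
Let $Z=P\cap\PP^{7}$, with both $\sigma$ and $\PP^{7}$ very general. Then $c_{1}(Z)=h$.

We first determine the Hodge classes.
By the Lefschetz theorem there is an orthogonal decomposition
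$$H^{*}(Z)=R_{Z}\oplus W\oplus W'.$$
Here $R_{Z}$ has basis $1,h,\dots,h^{4},u$, and $W'$ is the vanishing cohomology.
From \eqref{cP} we find $c_{4}(Z)=60$ and $c_{1}c_{3}(Z)=-24$. By Riemann--Roch,
$$
\chi(\Omega^{1}_{Z})=4\chi(\cO_{Z})-\tfrac{1}{12}(2c_{4}+c_{1}c_{3})=-4 .
$$
Thus $h^{3,1}(Z)=3$, and both $W$ and $W'$ contain nonzero classes of type $(3,1)$.
Both are irreducible under monodromy, so by the Noether--Lefschetz argument neither contains a nonzero Hodge class.
The Hodge classes therefore span $R_{Z}$. In particular $h\star$ preserves $R_{Z}$.

Next we compute $h\star$ on $W$.
This operator commutes with the monodromy of the linear sections of $P$, so it preserves the invariant subspace $R_{Z}\oplus W$.
Being self-adjoint, it also preserves $W$.
For $\alpha\in W$ write $\ev^{*}\alpha=\alpha_{2}+\alpha_{1}x$ with $\alpha_{i}\in H^{2i}(F)$.
Then $\pi^{*}\pi_{*}(\alpha x^{2})=(x+y)\alpha+y^{2}\alpha_{1}$.
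By Lemma \ref{Lint} we have $\ev_{*}y=15$. Hence, for $\alpha,\beta\in W$,
$$
\langle h^{2}\alpha,h^{2}\beta\rangle_{1}=15\int_{P}\alpha\beta h^{2}+\int_{F}c_{2}(V_{2}^{\vee})^{2}\alpha_{1}\beta_{1}.
$$
The last term is the degree one invariant of $Z$ with insertions $\alpha,\beta$.
The left hand side equals $\int_{P}\alpha\beta h^{2}$ by Theorem \ref{chev}.
So, on $Z$ and at $Q=1$, the operator $h\star$ acts on $W$ as $-14$.

Finally we compute the eigenvalues on $R_{Z}$. Put
$$
I=\sum_{n}Q^{n+h}a_{n}|_{Z}\prod_{k=1}^{n}(h+k)^{2},\qquad
B=\sum_{n}Q^{n+h}b_{n}|_{Z}\prod_{k=1}^{n}(h+k)^{2}.
$$
Proposition \ref{system} gives $a_{1}\equiv15+\frac{24}{5}u$ modulo $h$.
Since $Z$ has index one, the quantum Lefschetz theorem states that $I=e^{15Q}J_{Z}$, where $J_{Z}$ is the $J$-function of $Z$.
As $hu=h^{5}=0$ on $Z$, Proposition \ref{system} also gives
\begin{equation}\label{sysZ}
\begin{aligned}
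(5\theta-27Q)B&=44Q\,\theta(11\theta+5)I,\\
\bigl(5\theta^{5}-Qp(\theta)+225Q^{2}(\theta+1)^{3}\bigr)I&=4Q(\theta+1)(11\theta+6)B.
\end{aligned}
\end{equation}
This is a first order system of rank 6 for the vector
$$(I,\,Q^{-1}\theta I,\,\dots,\,Q^{-4}\theta^{4}I,\,Q^{-2}B).$$
The matrix of $\theta$ is $QN+O(1)$ as $Q\to\infty$, where $N$ has characteristic polynomial
$$
\tfrac{1}{25}\bigl((5z-27)(5z^{5}-1198z^{4}+225z^{3})-21296z^{4}\bigr)=z^{3}(z-1)^{2}(z-243).
$$
The quantum connection on $R_{Z}$, twisted by $e^{15Q}$, is another system of rank 6.
After rescaling each basis vector by the power of $Q$ given by its degree, it has the same shape, with leading matrix $h\star|_{Q=1}+15$.

The six components of $I$ are linearly independent.
Indeed, the coefficient of $h^{i}$ begins with $(\log Q)^{i}/i!$, and the coefficient of $u$ begins with $\frac{24}{5}Q$.
Both systems are therefore isomorphic over $\C(Q)$ to the differential module generated by $I$.
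The eigenvalues of the leading matrix are the coefficients of $Q$ in the exponential factors of this module at infinity, so they agree for the two systems.
Hence $h\star$ has eigenvalues
$$-15,\ -15,\ -15,\ -14,\ -14,\ 228$$
on $R_{Z}$.

The generalized eigenspace for $-14$ contains $W$, and hence a nonzero class of type $(3,1)$.
It meets $R_{Z}$ in dimension 2.
By Theorem \ref{atoms}, $Z$ is not rational.
\end{proof}

\end{document}
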